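# The spectral radius of a Haar unitary matrix times an arbitrary matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** A truncation of a Haar unitary matrix $U$ has the same nonzero spectrum as $UT$, where $T$ is a projection. We determine the fluctuations of the spectral radius of $UT$ for every deterministic $T$ whose stable rank $d$ tends to infinity. We approximate its distribution function with error $O(d^{-1/2}\log^5 d)$, uniformly in $T$ and in the dimension. We then classify all limit laws and give a necessary and sufficient condition for the Gumbel law. In particular, the outer edge in the single ring theorem has Gumbel fluctuations.

## 1. Introduction

Let $U$ be Haar distributed on $U(n)$, let $T$ be a deterministic $n\times n$ matrix, and let $\rho$ be the spectral radius of $UT$.

### 1.1 Known results

Suppose first that $T$ is an orthogonal projection of rank $p\to\infty$. Then $\rho$ is the spectral radius of a $p\times p$ truncation of $U$.

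- Jiang and Qi [JQ] proved a Gumbel limit when $p/n$ stays away from $0$ and $1$.
- Gui and Qi [GQ] proved it when $p=o(n)$, when $(\log n)^3\ll n-p\ll n$, and when $1\ll n-p\ll\log n$. For fixed $n-p$ they obtained a reversed Weibull limit.
- Miao and Qi [MQ] closed the remaining gap, as conjectured in [GQ].
- Ma and Meng studied the speed of convergence [MM1]. In [MM2] they gave one normalization for all regimes and also treated the rightmost eigenvalue.

These results rest on the determinantal structure of truncations, which makes the eigenvalue moduli independent. This independence is lost for general $T$.

For general $T$, the matrix $UT$ is the model of the single ring theorem [GKZ]. Guionnet and Zeitouni [GZ] proved that $\rho$ converges to the outer radius of the ring. Benaych-Georges [BG] showed that it exceeds this radius by at most order $n^{-1/6}\log n$. There are also a bulk local law [BES] and exact density formulas [WF, KK]. Extreme moduli of rank-one deformations of $U$ were studied in [FK]. I know of no previous limit law for $\rho$ with general singular values.

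### 1.2 New results

Let $t_1\ge\dots\ge t_n\ge0$ be the eigenvalues of $M=T^*T$. The law of the spectrum of $UT$ depends only on them, so we take $T=\operatorname{diag}(\sqrt{t_a})$. We assume $t_1>t_n$, since otherwise $\rho$ is constant. Put
$$m=\frac1n\sum_a t_a,\qquad d=\frac{nm}{t_1}.$$
Thus $d$ is the stable rank of $T$. For a projection, $d=p$.

Let $E_1,E_2,\dots$ be independent exponential variables of mean one. Define
$$S(r)=\mathbb P\Big(\frac{\sum_a t_aE_a}{\sum_aE_a}>r\Big),\qquad 
\Lambda(r)=n\int_0^1\mathbb P\Big(\sum_{a=1}^n\frac{(t_a-r)E_a}{(1-s)r+st_a}>0\Big)\,ds .$$
Let $N(r)$ be the number of eigenvalues $z$ of $UT$ with $|z|^2>r$.

**Theorem 1 (uniform approximation).** For $r>0$ we have $\mathbb EN(r)=\Lambda(r)$. There is an absolute constant $C$ such that, whenever $d\ge2$,
$$d_{TV}\big(N(r),\operatorname{Poisson}(\Lambda(r))\big)\le C\,(1+\Lambda(r))\frac{\log^4d}{\sqrt d},\tag{1.1}$$
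$$\sup_{r>0}\big|\mathbb P(\rho^2\le r)-e^{-\Lambda(r)}\big|\le C\,\frac{\log^5d}{\sqrt d}.\tag{1.2}$$
The power $d^{-1/2}$ cannot be improved.

Now let $T$ depend on $n$, with $d\to\infty$. Choose $r_n$ and $a_n>0$ so that
$$\Lambda(r_n)=1,\qquad S(r_n+a_n)=S(r_n)/e,$$
and put $R_n=(\rho^2-r_n)/a_n$. Section 5 shows that these constants exist and that $a_n=o(r_n)$. Hence $2\sqrt{r_n}(\rho-\sqrt{r_n})/a_n$ has the same limit laws as $R_n$.

Let $\mathcal Z$ be the class of random variables
$$Z=\beta_0\mathcal N+\sum_{i\ge1}\beta_i(E_i-1),\qquad \beta_i\in\mathbb R,\quad\sum_i\beta_i^2<\infty,$$
where $\mathcal N$ is an independent standard normal variable. Apart from $Z=0$, their densities are Schoenberg's centered Pólya frequency functions. For integers $k\ge1$ and $Z\in\mathcal Z$, set
$$F_{k,Z}(x)=\exp\big(-\mathbb E(Z-x)_+^k\big).$$
The case $Z=0$ is the reversed Weibull law of [GQ]. No $F_{k,Z}$ is of Gumbel type, because $-\log F_{k,Z}(x)\sim|x|^k$ as $x\to-\infty$.

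For fixed $k\ge1$, let $\bar t_k$ be the mean of $t_1,\dots,t_{n-k}$, and put
$$\sigma_k^2=\sum_{a\le n-k}(t_a-\bar t_k)^2,\qquad \varepsilon_i=t_1-t_{n+1-i},\qquad \delta_k=\Big(\frac{\varepsilon_1\cdots\varepsilon_k}{n}\Big)^{1/k}.$$

**Theorem 2 (all limit laws).** Assume only that $d\to\infty$.

**(a)** The sequence $R_n$ is tight. Each subsequential limit is either the Gumbel law $\exp(-e^{-x})$ or, up to location and scale, some $F_{k,Z}$. All these types occur.

**(b)** $R_n$ converges to the Gumbel law if and only if
$$\delta_k=o(\sigma_k)\quad\text{for every fixed }k\ge1.\tag{G}$$
If (G) fails, no other centering and scaling of $\rho$ gives a Gumbel limit.

We have $\delta_k\le t_1n^{-1/k}$ and $\sigma_k\ge(t_1-t_{n-k})/\sqrt2$. So (G) holds whenever $\limsup_n t_{n-k}/t_1<1$ for each fixed $k$. This covers every truncation with $p\to\infty$ and $n-p\to\infty$. It also covers every sequence with $d\to\infty$ whose empirical singular value distribution converges to a law other than a point mass.

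**Theorem 3 (explicit constants).**

**(a)** Put $v=\frac1n\sum_a(t_a-m)^2$ and $\gamma=nm^2/v$. Suppose that
$$d\to\infty,\qquad \max_a|t_a-m|^2\log^3\gamma=o(nv),\qquad m^2=o(nv\log\gamma).$$
These conditions hold, for example, if $t_1$ is bounded and $v$ is bounded away from zero. Then for every real $x$,
$$\mathbb P\left(\frac{\rho}{\sqrt m}\le1+\frac{\log\gamma-\log(\sqrt{2\pi}\log\gamma)+x}{2\sqrt{\gamma\log\gamma}}\right)\to\exp(-e^{-x}).$$

**(b)** Fix $k\ge1$. Suppose that $\delta_k>0$, $\sigma_k=O(\delta_k)$ and $\delta_k=o(\varepsilon_k)$. Suppose also that $t_{n+1-i}/t_1\to\omega_i$ for $i\le k$, and that $\delta_k^{-1}\sum_{a\le n-k}(t_a-\bar t_k)E_a\to Z$ in law. Then
$$\mathbb P\Big(\rho^2\le\bar t_k+\frac{\delta_kx}{n}\Big)\to\exp\Big(-\frac{\mathbb E(Z-x)_+^k}{k!}\int_0^1\prod_{i=1}^k(1-s+s\omega_i)\,ds\Big).$$

For projections, these theorems recover the known Gumbel and Weibull limits. What is new is the treatment of arbitrary singular values: the bounds (1.1) and (1.2), the criterion (G), and the classification with its additional laws $F_{k,Z}$, $Z\ne0$. In the standard single ring setting, Theorem 3(a) replaces the upper bound $n^{-1/6}\log n$ by the exact displacement, of order $\sqrt{(\log n)/n}$, together with its fluctuations. The rate in (1.2) concerns the approximant $e^{-\Lambda}$, not the limit law.

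### 1.3 Method and credits

We identify the eigenvalue moduli in law with Gram–Schmidt pivots. This extension of Kostlan's theorem [Ko] is essentially contained in the work of Kieburg and Kösters [KK]. The mean eigenvalue density was first computed, in a different form, by Wei and Fyodorov [WF]. We prove both facts in the forms we need.

The pivots are dependent, and the main step is to show that their conditional tail probabilities concentrate. For this we prove an anisotropic Gaussian analogue of the hyperplane sampling theorem of Klartag and Regev [KR], from whom we take the idea of using hypercontractivity.

### 1.4 Notation

For fixed $r>0$ and $0\le s<1$, put
$$b_a=\frac{t_a}r-1,\qquad Q=\sum_ab_aE_a,\qquad\Delta=-\mathbb EQ=\frac{n(r-m)}r,$$
$$D(s)=\prod_a(1+sb_a),\qquad\Psi(s)=\mathbb P\Big(\sum_a\frac{b_aE_a}{1+sb_a}>0\Big).$$
Then $S(r)=\mathbb P(Q>0)$ and $\Lambda(r)=n\int_0^1\Psi(s)\,ds$. An exponential change of measure and the inequality $b/(1+sb)\le b$ give
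$$\Psi(s)=D(s)\,\mathbb E[e^{-sQ};Q>0],\qquad \frac{D'(s)}{D(s)}=\sum_a\frac{b_a}{1+sb_a}\le-\Delta.\tag{1.3}$$
In particular, $\Psi(s)\le D(s)\le e^{-s\Delta}$.

If a real variable $Y$ has a log-concave law, then $x\mapsto\mathbb P(Y>x)$ is log-concave and $\mathbb P(Y\ge\mathbb EY)\ge1/e$ [LV, Section 5]. This applies to linear combinations of the $E_a$. It also applies to $\sum t_aE_a/\sum E_a$, which is a linear function of a uniform point of the simplex. Thus $S$ is continuous and log-concave, and $S(m)\ge1/e$.

In Sections 3 and 4, $c$ and $C$ denote positive absolute constants.

## 2. Eigenvalue moduli and pivots

In this section we assume $t_1>\dots>t_n>0$. The $j$th *pivot* of a matrix is the squared distance from its $j$th column to the span of the preceding columns. Let $X_1,\dots,X_n$ be the pivots of $TU$, and let $p_j=\mathbb P(X_j>r)$. Note that $p_1=S(r)$.

**Lemma 4.** The multiset of squared eigenvalue moduli of $UT$ has the law of $\{X_1,\dots,X_n\}$. Moreover $p_1\ge\dots\ge p_n$.

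*Proof.* Take an independent Haar matrix $U'$ and an independent standard complex Gaussian matrix $G$. The matrix $A=U'TU+\epsilon G$ has a density $F$ that is invariant under left and right unitary multiplication. As $\epsilon\to0$, its eigenvalues and pivots converge to those of $U'TU$. That matrix has pivots $X_j$ and the same spectral law as $UT$. Stochastic order is preserved under weak limits, so it suffices to prove both assertions for $A$.

For $z\in\mathbb C^n$ let $w(z)=\int F(\operatorname{diag}(z)+B)\,dB$, where $B$ ranges over strictly upper triangular matrices. Multiplication by diagonal unitaries shows that $w$ depends only on the $|z_j|$.

The function $w$ is also symmetric. Indeed, the blocks
$$\begin{pmatrix}z_j&u\\0&z_{j+1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}z_{j+1}&u\\0&z_j\end{pmatrix}$$
have the same singular values. So one is carried to the other by unitary operations on rows $j,j+1$ and on columns $j,j+1$. For fixed $z$ and $u$, these operations act isometrically on the remaining entries of $B$.

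By the standard Jacobian of the Schur decomposition, the eigenvalues have density proportional to $w(z)\prod_{i<j}|z_i-z_j|^2$. Expand the Vandermonde determinant and integrate over the arguments. The squared moduli $x_j=|z_j|^2$ then have density proportional to the symmetrization of
$$w(\sqrt{x_1},\dots,\sqrt{x_n})\prod_jx_j^{\,n-j}.\tag{2.1}$$

The Jacobian of the QR decomposition is proportional to $\prod_jR_{jj}^{2(n-j)+1}$. So the pivots $x_j=R_{jj}^2$ have density proportional to (2.1) itself. This proves the first assertion. On the set $\{x_j>r\ge x_{j+1}\}$, exchanging $x_j$ and $x_{j+1}$ can only decrease (2.1). This proves the second. ∎

**Lemma 5.** For $0\le s<1$,
$$\sum_{l=0}^{n-1}\binom{n-1}l s^l(1-s)^{n-1-l}\,p_{l+1}=\Psi(s).\tag{2.2}$$
Consequently $\mathbb EN(r)=\sum_jp_j=\Lambda(r)$.

*Proof.* The product $X_1\cdots X_j$ is the $j$th leading principal minor of $U^*MU$. The Gelfand–Naimark formula (see [KK]) states that, for distinct real $s_1,\dots,s_n$,
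$$\mathbb E\prod_jX_j^{s_j-(n-j)}=\frac{\det(t_a^{s_j})}{\det(t_a^{n-j})}\prod_{i<j}\frac{j-i}{s_i-s_j}.$$
Take $s_j=n-j$, except that $s_{l+1}=n-1-l+q$ with $q>n$. By Cramer's rule, the ratio of determinants is the coefficient of $x^{n-1-l}$ in the Lagrange interpolant of $x^{s_{l+1}}$ at the nodes $t_a$.

Write $e_l^{(a)}$ for the $l$th elementary symmetric polynomial in $(t_i)_{i\ne a}$. We obtain
$$\mathbb EX_{l+1}^q=\frac{q\;l!\,(n-1-l)!}{\prod_{i=0}^{n-1}(q-l+i)}\sum_a\frac{t_a^{n-1-l+q}\,e_l^{(a)}}{\prod_{i\ne a}(t_a-t_i)}.$$
The left side equals $\int_0^\infty qr^{q-1}\mathbb P(X_{l+1}>r)\,dr$. The beta integral gives
$$\int_0^\infty r^{q-l-1}(t-r)_+^{n-1}dr=\frac{(n-1)!\;t^{n-1-l+q}}{\prod_{i=0}^{n-1}(q-l+i)}.$$
By uniqueness of Mellin transforms and right continuity,
$$\binom{n-1}lp_{l+1}=r^{-l}\sum_a\frac{(t_a-r)_+^{n-1}e_l^{(a)}}{\prod_{i\ne a}(t_a-t_i)}.$$
Hence, with $c_a=b_a/(1+sb_a)$, the left side of (2.2) equals
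$$\sum_{a:\,t_a>r}\ \prod_{i\ne a}\frac{(t_a-r)(1+sb_i)}{t_a-t_i}=\sum_{a:\,c_a>0}\ \prod_{i\ne a}\frac{c_a}{c_a-c_i}.$$
This is $\mathbb P(\sum c_aE_a>0)$, by partial fraction expansion of the moment generating function $\prod_a(1-\theta c_a)^{-1}$. Integrating (2.2) over $s$ gives the last assertion. ∎

## 3. Gaussian measure of a random hyperplane section

For a finite-dimensional complex Hilbert space $H$, let $\mu_H$ be the standard complex Gaussian measure on $H$.

**Lemma 6.** Let $O\subset H$ be open and $\alpha=\mu_H(O)$. Let $\xi=K^{1/2}g$, where $g\sim\mu_H$ and $K\ge0$. Let $L\ge3$ be an integer, and suppose that $\tau:=\operatorname{tr}K/\|K\|\ge8L^3$. Then $f=\mu_{\xi^\perp}(O\cap\xi^\perp)$ satisfies
$$|\mathbb Ef-\alpha|\le\frac{CL}{\sqrt\tau}(\alpha+e^{-L}),\qquad\sqrt{\operatorname{Var}f}\le\frac{CL^2}{\tau}(\alpha+e^{-L}).$$

*Proof.* By monotone approximation, we may replace $1_O$ by a continuous function $\varphi:H\to[0,1]$. Normalize $\|K\|=1$, and put $\eta=\xi/|\xi|$ and $\bar\alpha=\alpha+e^{-L}$.

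*Expansion.* Let $\ell_k$ be the Laguerre polynomials, with $\ell_k(0)=1$. For a unit vector $\eta$, put $\psi_{k,\eta}(x)=\ell_k(|\langle x,\eta\rangle|^2)$. This is $(-1)^k/k!$ times the Wick product of $k$ copies of $\langle x,\eta\rangle$ and $k$ copies of its conjugate. So it lies in the Wiener chaos of order $2k$, and
$$\int\psi_{k,\eta}\psi_{k,\eta'}\,d\mu_H=|\langle\eta,\eta'\rangle|^{2k}.$$

Set $f_k=\int\varphi\,\psi_{k,\eta}\,d\mu_H$, so that $f_0=\alpha$. The generating function is $\sum_kq^k\ell_k(y)=(1-q)^{-1}e^{-qy/(1-q)}$. Thus multiplying $\mu_H$ by $\sum_kq^k\psi_{k,\eta}$ changes the variance in direction $\eta$ to $1-q$. It follows that $f=\lim_{q\uparrow1}\sum_kq^kf_k$. By Fatou's lemma,
$$\|f-\alpha-f_1\|_2\le\sum_{k\ge2}\|f_k\|_2.\tag{3.1}$$

Let $\varphi_k$ be the projection of $\varphi$ onto the chaos of order $2k$, and let $\eta'$ be an independent copy of $\eta$. Then
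$$\mathbb Ef_k^2=\big\langle\varphi_k\otimes\varphi_k,\ \mathbb E\,\psi_{k,\eta}\otimes\psi_{k,\eta}\big\rangle\le\|\varphi_k\|_2^2\,\big(\mathbb E|\langle\eta,\eta'\rangle|^{4k}\big)^{1/2}.\tag{3.2}$$

*The first factor.* Gaussian hypercontractivity [Ja, Chapter 5] gives $\|\varphi_k\|_{L+1}\le L^k\|\varphi_k\|_2$. Hölder's inequality applied to $\|\varphi_k\|_2^2=\langle\varphi,\varphi_k\rangle$ then gives $\|\varphi_k\|_2\le L^k\alpha^{L/(L+1)}\le e\bar\alpha L^k$. Also $\|\varphi_k\|_2\le1\le\bar\alpha L^L$. Therefore
$$\|\varphi_k\|_2\le e\,\bar\alpha\,L^{\min(k,L)}.\tag{3.3}$$

*The second factor.* Let $1=\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $K$. Fix $\eta'$ and $0<y<1$. The largest eigenvalue of $K^{1/2}(\eta'\eta'^*-y)K^{1/2}$ is at most $1-y$. By interlacing, the others, in increasing order, are at most $-y\lambda_2,-y\lambda_3,\dots$. Therefore
$$\mathbb P\big(|\langle\eta,\eta'\rangle|^2>y\big)\le\mathbb P\Big((1-y)E_1>y\sum_{i\ge2}\lambda_iE_i\Big)=\prod_{i\ge2}\Big(1+\frac{\lambda_iy}{1-y}\Big)^{-1}\le(1-y)^{\tau-1}.$$
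The last step uses $1+\lambda u\ge(1+u)^\lambda$ for $0\le\lambda\le1$ and $u\ge0$. Hence
$$\mathbb E|\langle\eta,\eta'\rangle|^{4k}\le\nu_k^4,\qquad\text{where }\ \nu_k^4:=\frac{(2k)!}{\tau(\tau+1)\cdots(\tau+2k-1)}.$$

We have $\nu_1\le C\tau^{-1/2}$, $\nu_2\le C/\tau$, and
$$\frac{\nu_{k+1}}{\nu_k}\le\Big(\frac{2k+2}{\tau+2k}\Big)^{1/2}.$$
This ratio is at most $1/(2L)$ for $k<L$. It is at most $k^2/(k+1)^2$ for all $k\ge1$, because $2k(1+1/k)^5\le2k+62\le 2k+\tau$. In particular $\sum_{k\ge L}\nu_k\le2L\nu_L$. Now (3.2) and (3.3) give
$$\|f_1\|_2\le\frac{CL\bar\alpha}{\sqrt\tau},\qquad\sum_{k\ge2}\|f_k\|_2\le e\bar\alpha L^2\nu_2\,(2+2L\,2^{2-L})\le\frac{CL^2\bar\alpha}\tau .$$
By (3.1), it remains only to bound $\operatorname{Var}f_1$.

*The term $f_1$.* We have $f_1=\langle\eta,Y\eta\rangle$, where $Y=\int\varphi(x)(I-xx^*)\,d\mu_H$. Moreover
$$\|Y\|_{HS}^2=\int\varphi(x)\big(\operatorname{tr}Y-\langle x,Yx\rangle\big)\,d\mu_H\le\|\varphi_1\|_2\|Y\|_{HS},$$
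so $\|Y\|_{HS}\le eL\bar\alpha$. With $y_0=\operatorname{tr}(KY)/\tau$,
$$f_1-y_0=\frac{\langle\xi,(Y-y_0)\xi\rangle}{|\xi|^2}.$$
The numerator is a centered Gaussian quadratic form. Since $\|K\|_{HS}^2\le\tau$, its $L^2$ norm is
$$\|K^{1/2}(Y-y_0)K^{1/2}\|_{HS}\le2\|Y\|_{HS}.$$
By hypercontractivity, its $L^4$ norm is at most $6\|Y\|_{HS}$.

For the denominator, $\mathbb Ee^{-u|\xi|^2}=\prod_i(1+u\lambda_i)^{-1}\le(1+u)^{-\tau}$. Hence
$$\mathbb E|\xi|^{-8}\le\tfrac16\int_0^\infty u^3(1+u)^{-\tau}du\le C\tau^{-4}.$$
Cauchy–Schwarz gives $\|f_1-y_0\|_2\le CL\bar\alpha/\tau$. ∎

## 4. Proof of Theorem 1

We may assume that $d$ exceeds a large absolute constant. Put $L=\lceil3\log d\rceil$. In Steps 1–4 we assume $t_1>\dots>t_n>0$. By Lemma 4, we may then replace $N(r)$ by $\sum_j1_{\{X_j>r\}}$.

**Step 1: conditional tails.** Construct the columns $u_j$ of $U$ by Gram–Schmidt from independent standard Gaussian vectors $g_1,\dots,g_n$. Put
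$$\mathcal F_j=\sigma(g_1,\dots,g_j),\qquad H_j=\{Tg_1,\dots,Tg_{j-1}\}^\perp.$$
Let $P_j$ be the projection onto $H_j$, and let $M_j=P_jMP_j$, acting on $H_j$. Then $X_j=|P_jTu_j|^2$.

Given $\mathcal F_{j-1}$, the vector $u_j$ is uniform on the unit sphere of $\{g_1,\dots,g_{j-1}\}^\perp=(\ker P_jT)^\perp$. On this space, the squared singular values of $P_jT$ are the eigenvalues of $M_j$. Therefore
$$S_j:=\mathbb P(X_j>r\mid\mathcal F_{j-1})=\mu_{H_j}(O\cap H_j),\qquad O=\{x:\langle x,Mx\rangle>r|x|^2\}.$$

The space $H_{j+1}$ is the orthogonal complement in $H_j$ of $P_jTg_j$. Given $\mathcal F_{j-1}$, this vector is Gaussian with covariance $M_j$. So the passage from $S_j$ to $S_{j+1}$ is the situation of Lemma 6, with $K=M_j$ and $\tau\ge\operatorname{tr}M_j/t_1$.

Since $\operatorname{tr}M_j/t_1\ge d-j+1$, Lemma 6 and the monotonicity of $p_j$ give
$$|p_{j+1}-p_j|\le CLd^{-1/2}(p_1+e^{-L})\qquad\text{for }j\le\sqrt d.$$
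Hence $p_j\ge(p_1-e^{-L})/2$ for $j\le c\sqrt d/L$. Summing over these $j$,
$$S(r)=p_1\le\frac{CL}{\sqrt d}\,\Lambda(r)+d^{-3}.\tag{4.1}$$
If $S(r)>e^{-3}$, then (4.1) makes (1.1) trivial. So in Steps 2–4 we assume $S(r)\le e^{-3}$. In particular, $r>m$.

**Step 2: late pivots are negligible.** Let $J=16d\log d$. We claim that
$$\sum_{j\ge J}p_j\le8/d.\tag{4.2}$$
We may assume $n\ge J$, so $n\ge4d$.

First we show $\Delta\ge n/(4d)$. This is clear if $r\ge2m$. If $r<2m$, then $b_1\ge n/(2d)-1\ge n/(4d)$. The variable $Q-b_1E_1$ is log-concave with mean $-\Delta-b_1$, so
$$e^{-3}\ge\mathbb P(Q>0)\ge e^{-1}\,\mathbb P(b_1E_1>\Delta+b_1)=e^{-2-\Delta/b_1}.$$
Thus $\Delta\ge b_1\ge n/(4d)$.

Now multiply (2.2) by $n$ and integrate over $[s_0,1]$, where $s_0=J/(2n)$. The coefficient of $p_j$ becomes $\mathbb P(\operatorname{Bin}(n,s_0)<j)$. By Markov's inequality, this is at least $1/2$ for $j\ge J$. By (1.3),
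$$\sum_{j\ge J}p_j\le\frac{2n}\Delta e^{-s_0\Delta}\le8d\,e^{-J/(8d)}=\frac8d.$$

**Step 3: concentration.** For $1\le j<n$, put $n_j=n-j+1$ and $d_j=dn_j/n$. We claim that
$$\mathbb E|S_{j+1}-p_{j+1}|\le\frac{CL^2\sqrt j}{d_j}\,(p_{j+1}+e^{-L}).\tag{4.3}$$
The left side is always at most $2p_{j+1}$. Fix a large absolute constant $C_0$. If $d_j<C_0L^3$, then $j\ge n/2\ge d/2$ and (4.3) is trivial.

So assume $d_j\ge C_0L^3$, and put $W=S_{j+1}+e^{-L}$. We show that
$$\operatorname{Var}(W\mid\mathcal F_{j-1})\le CL^4d_j^{-2}\;\mathbb E(W^2\mid\mathcal F_{j-1}).\tag{4.4}$$

On the event $\operatorname{tr}M_j>mn_j/8$, Lemma 6 applies with $\tau\ge d_j/8$. Its first bound gives $S_j+e^{-L}\le2\,\mathbb E(W\mid\mathcal F_{j-1})$. Its second bound then gives (4.4).

On the complementary event, let $t_i'$ be the $n_j-1\ge3n_j/4$ eigenvalues of $M_{j+1}$. Their sum is at most $mn_j/8$. Put $y_i=(t_i'-m)/(2t_1)\in[-\frac12,\frac12]$. Since $r>m$, Chernoff's bound gives
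$$S_{j+1}\le\prod_i(1-y_i)^{-1}\le\exp\sum_i\Big(y_i+\frac{|y_i|}2\Big)\le\exp\sum_i\frac{3t_i'-m}{4t_1}\le e^{-3d_j/32}\le\frac{e^{-L}}{d_j}.$$
As $W\ge e^{-L}$, (4.4) holds on this event too.

The variable $W$ depends only on $H_{j+1}$, so it is a *symmetric* function of $g_1,\dots,g_j$. The Efron–Stein inequality and (4.4) therefore give
$$\operatorname{Var}W\le j\,\mathbb E\operatorname{Var}(W\mid\mathcal F_{j-1})\le\chi^2\big(\operatorname{Var}W+(\mathbb EW)^2\big),\qquad\chi=\frac{CL^2\sqrt j}{d_j}.$$
If $\chi\le1/2$, this implies (4.3). If $\chi>1/2$, then (4.3) is trivial.

**Step 4: Poisson approximation.** We sum (4.3) over $j<\min(J,n)$, writing $\Lambda=\Lambda(r)$.

For $j\le n/2$ we have $d_j\ge d/2$. These terms contribute at most $C(1+\Lambda)L^{5/2}/\sqrt d$.

Terms with $j>n/2$ occur only if $n<2J$. For them, monotonicity gives $p_{j+1}+e^{-L}\le C(1+\Lambda)/n$. Also $\sum_j1/d_j\le CnL/d$. So they contribute at most $C(1+\Lambda)L^{7/2}/\sqrt d$.

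Together with (4.2) and $S_1=p_1$, this gives
$$\sum_{j=1}^n\mathbb E|S_j-p_j|\le C(1+\Lambda)L^4/\sqrt d.$$

Following Serfling [Se], replace the indicators $1_{\{X_j>r\}}$ by independent Bernoulli$(p_j)$ variables one at a time, starting from $j=n$. The replacement at index $j$ costs at most $\mathbb E|S_j-p_j|$ in total variation. By [BH], the resulting sum is within $\Lambda^{-1}\sum_jp_j^2\le p_1$ of Poisson$(\Lambda)$; the case $\Lambda=0$ is trivial. With (4.1), this proves (1.1).

**Step 5: general $T$, and (1.2).** The functions $S$ and $\Lambda$ are jointly continuous in $r>0$ and $(t_a)$ as long as $t_1>t_n$, because the linear forms that define them are then nonzero.

Approximate $T$ by matrices with distinct positive singular values. The counts $N(r)$ converge almost surely whenever $r$ is not an atom of the mean counting measure of the squared moduli. So $\mathbb EN=\Lambda$ outside a countable set. By monotonicity and continuity this holds everywhere, and there are no atoms in $(0,\infty)$. Thus (1.1) and (4.1) hold for all $T$.

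If $\Lambda(r)\le\log d$, then (1.1) gives the bound in (1.2). Otherwise, choose $r'>r$ with $\Lambda(r')=\log d$, which is possible since $\Lambda(t_1)=0$. By monotonicity, both $\mathbb P(\rho^2\le r)$ and $e^{-\Lambda(r)}$ are at most $1/d+Cd^{-1/2}\log^5d$. This proves (1.2).

**Step 6: sharpness.** Let $T$ be a projection of rank $d=n/2$. By [JQ], the nonzero squared moduli have the law of independent Beta$(d-j+1,d)$ variables, $1\le j\le d$. Choose $r$ with $\Lambda(r)=1$. By (4.1), $r>m=1/2$ for large $n$. By Hoeffding's inequality, the tail probabilities $p_j$ of these variables satisfy
$$p_j\le\mathbb P\big(\operatorname{Bin}(n-j,\tfrac12)\le d-j\big)\le e^{-j^2/(2n)}.$$
So the indices $j\le2\sqrt{n\log n}$ carry at least half of $\sum p_j=1$. By Cauchy–Schwarz, $\sum p_j^2\ge c/\sqrt{n\log n}$. Therefore
$$\mathbb P(\rho^2\le r)=\prod_j(1-p_j)\le e^{-1-\frac12\sum p_j^2}\le e^{-\Lambda(r)}-\frac c{\sqrt{d\log d}}.\qquad∎$$

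## 5. Reduction to the tail $S$

Put $\kappa(r)=n\int_0^1D(s)\,ds$ and $h(r)=-\log S(r)$. The function $h$ is convex, and $h(m)\le1$.

**Lemma 7.** If $1<h(r)<\infty$, then
$$1-\frac1{h(r)-1}\le\frac{\Lambda(r)}{\kappa(r)S(r)}\le1.\tag{5.1}$$
On $(m,\infty)$, the function $\kappa(r)$ is nonincreasing and $(r-m)\kappa(r)$ is nondecreasing.

*Proof.* In both assertions $r>m$, so $\Delta>0$. The tail of $Q$ is log-concave, is at least $1/e$ at $-\Delta$, and equals $e^{-h}$ at $0$. Hence, for $x\ge0$,
$$\mathbb P(Q>x\mid Q>0)\le e^{-x(h-1)/\Delta},$$
and so $\mathbb E(Q\mid Q>0)\le\Delta/(h-1)$. By (1.3),
$$\Delta\int_0^1sD\,ds\le-\int_0^1sD'\,ds\le\int_0^1D\,ds.$$
Now use $1-sQ\le e^{-sQ}\le1$ on $\{Q>0\}$ in (1.3) and integrate over $s$. This gives (5.1).

For the second assertion,
$$0\le-r\,\partial_r\log D(s)=s\sum_a\frac{1+b_a}{1+sb_a}=sn+s(1-s)\frac{D'(s)}{D(s)}\le sn.$$
Thus $0\le-\kappa'/\kappa\le n/(r\Delta)=1/(r-m)$. ∎

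Now let $d\to\infty$. By (4.1), $\Lambda(m)\to\infty$. So $r_n\in(m,t_1)$ exists for large $n$, and $a_n$ exists by continuity of $S$. By (4.1), (5.1) and $\kappa(r_n)\le n$,
$$\frac1n\le S(r_n)\to0,\qquad\kappa(r_n)S(r_n)\to1.\tag{5.2}$$
For $m<r<r'<t_1$ with $h(r)>1$, convexity of $h$ gives
$$\frac{r'-r}{r-m}\le\frac{h(r')-h(r)}{h(r)-1}.\tag{5.3}$$
In particular, $a_n=o(r_n)$.

**Proposition 8.** If $d\to\infty$, then
$$\sup_{r>0}\big|\mathbb P(\rho^2\le r)-e^{-S(r)/S(r_n)}\big|\to0.$$

*Proof.* Fix $y>0$ and choose $r_n(y)$ with $S(r_n(y))=yS(r_n)$. By (5.3), $(r_n(y)-m)/(r_n-m)\to1$. Lemma 7 then gives $\kappa(r_n(y))\sim\kappa(r_n)$, and so $\Lambda(r_n(y))\to y$.

Both $\Lambda$ and $S$ are monotone. Taking finer and finer finite grids of values of $y$ shows that $e^{-\Lambda}-e^{-S/S(r_n)}\to0$ uniformly. Now apply (1.2). ∎

We also need the following elementary fact.

**Lemma 9.** Let $Y_n$ be finite linear combinations of the $E_a$ with bounded means and variances.

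1. Every subsequential limit law of $Y_n$ is that of a constant plus some $Z\in\mathcal Z$.
2. Suppose that $Y_n\to Y$ in law, and that $\lambda_1,\dots,\lambda_k\to\infty$ with $k\ge1$ fixed. Let $E_i'$ be further independent exponentials. Then
$$k!\,\lambda_1\cdots\lambda_k\;\mathbb P\Big(Y_n-\sum_i\lambda_iE_i'>x\Big)\to\mathbb E(Y-x)_+^k,$$
and the left side is at most $\mathbb E(Y_n-x)_+^k$.

*Proof.* Order the coefficients $\beta_{n,i}$ of $Y_n$ by decreasing modulus, so that $|\beta_{n,i}|\le C/\sqrt i$. The $j$th cumulant is $(j-1)!\sum_i\beta_{n,i}^j$, so each moment of $Y_n$ is bounded.

Pass to a subsequence along which each $\beta_{n,i}$ converges to some $\beta_i$, the mean converges, and the variance converges to some $\beta_0^2+\sum_{i\ge1}\beta_i^2$. The cumulants of order $j\ge3$ converge by dominated convergence. The limits are the cumulants of a constant plus $Z$, whose moment generating function is finite near $0$. This proves part 1.

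For part 2 and $y>0$,
$$k!\,\lambda_1\cdots\lambda_k\;\mathbb P\Big(\sum_i\lambda_iE_i'<y\Big)=k!\int_{u_i\ge0,\ \sum u_i<y}e^{-\sum u_i/\lambda_i}\,du.$$
This lies between $y^ke^{-y/\min\lambda_i}$ and $y^k$. Take $y=(Y_n-x)_+$ and use the moment bounds. ∎

## 6. Proof of Theorem 3

**(a)** Note that $\gamma\ge d\to\infty$, since $nv\le nmt_1$. Put
$$y=\sqrt{\log\gamma}+\frac{x-\log(\sqrt{2\pi}\log\gamma)}{\sqrt{\log\gamma}},\qquad r=m\Big(1+\frac y{\sqrt\gamma}\Big)=m+y\sqrt{\frac vn}.$$
Since $\max_a|t_a-m|^2\ge v$, the hypotheses imply $y^6=o(n)$. Put
$$V=\sum_a(t_a-r)^2=nv\,(1+y^2/n),\qquad W=V^{-1/2}\sum_a(t_a-r)(E_a-1).$$
Then $S(r)=\mathbb P(W>y')$, where $y'=y/\sqrt{1+y^2/n}$ satisfies $y'^2=y^2+o(1)$.

The coefficients of $W$ have square sum $1$ and are uniformly $o(y^{-3})$. Hence $\log\mathbb Ee^{uW}=u^2/2+o(1)$ uniformly for $|u|\le2y$. So, under the law tilted by $e^{y'W}$, the variable $W-y'$ converges to a standard normal variable.

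Its density $f_n$ under the tilted law is log-concave. Log-concave densities that converge weakly to a continuous density converge uniformly [CS, Proposition 2]. Therefore
$$S(r)=e^{-y'^2/2+o(1)}\int_0^\infty e^{-y'u}f_n(u)\,du\sim\frac{e^{-y^2/2}}{\sqrt{2\pi}\,y}.$$

Next, $r\sim m$, and $\Delta=y\sqrt{nv}/r\to\infty$ by the last hypothesis. Also $\sum_ab_a^2=V/r^2=o(\Delta^2)$. Hence $D(u/\Delta)\to e^{-u}$, while $D(u/\Delta)\le e^{-u}$ for $0\le u<\Delta$. Dominated convergence gives $\kappa(r)\sim n/\Delta\sim\sqrt\gamma/y$. By (5.1),
$$\Lambda(r)\sim\frac{\sqrt\gamma\,e^{-y^2/2}}{\sqrt{2\pi}\,y^2}\to e^{-x}.$$
Now apply (1.2). Finally,
$$\sqrt{r/m}=1+\frac{y}{2\sqrt\gamma}+o\big((\gamma\log\gamma)^{-1/2}\big),$$
and the limit law is continuous. This gives the stated form.

**(b)** Put $r=\bar t_k+\delta_kx/n$. The numbers $r,t_1,\dots,t_{n-k}$ all equal $t_1+O(\delta_k)$, and $\delta_k\le t_1n^{-1/k}$. Hence $d\sim n$, and $r-t_{n+1-i}\sim\varepsilon_i$ for $i\le k$.

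Multiply the linear form that defines $\Psi(s)$ by $r/\delta_k$. Its coefficients become
$$\frac{t_a-r}{\delta_k(1+sb_a)}.$$
For $a\le n-k$, removing the factor $1+sb_a$ changes these coefficients by a total of
$$O\Big(\sum_{a\le n-k}\frac{(t_a-r)^2}{\delta_kr}\Big)=O(\delta_k/r)=o(1),$$
uniformly in $s$. So this part of the form has bounded mean and variance, and converges in law to $Z-x$.

The remaining coefficients are $-\lambda_1,\dots,-\lambda_k$. For fixed $s<1$,
$$\lambda_i\sim\frac{\varepsilon_i}{\delta_k(1-s+s\omega_i)}\to\infty,$$
and for large $n$ we have $\lambda_i\ge\varepsilon_i/(2\delta_k)$ for all $s$. Since $\prod_i(\varepsilon_i/\delta_k)=n$, Lemma 9 shows that $n\Psi(s)$ is uniformly bounded and
$$n\Psi(s)\to\frac{\mathbb E(Z-x)_+^k}{k!}\prod_{i=1}^k(1-s+s\omega_i).$$
Integrate over $s$ and apply (1.2). ∎

## 7. Proof of Theorem 2

**Step 1: compactness.** Put $G_n(x)=S(r_n+a_nx)/S(r_n)$. This function is nonincreasing and log-concave, with $G_n(0)=1$ and $G_n(1)=1/e$. Hence $G_n(x)\le e^{1-x}$. By (5.2), also $G_n\le n$.

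By Helly's theorem, every subsequence has a further subsequence along which $G_n$ converges pointwise to a log-concave function $G$. By Proposition 8, $\mathbb P(R_n\le x)\to e^{-G(x)}$ along it.

Suppose that $G$ is not the function $e^{-x}$. In Steps 2 and 3 we show that $e^{-G}$ is then of type $F_{k,Z}$ and that (G) fails. This proves tightness, the list of possible limits, and the sufficiency of (G).

**Step 2: structure of a non-Gumbel limit.** Put
$$w_n=na_n,\qquad\beta_a=\frac{t_a-r_n}{w_n},\qquad\widetilde G_n(x)=\frac{\mathbb P(\sum_a\beta_aE_a>x)}{S(r_n)}.$$
The sum $\Gamma_n=\sum_{a\le n}E_a$ is independent of the ratios $E_a/\Gamma_n$. Therefore $\widetilde G_n(x)=\mathbb E\,G_n(nx/\Gamma_n)$. We have $\Gamma_n/n\to1$ and $n\,\mathbb P(\Gamma_n<n/2)\to0$. With the bounds of Step 1, this shows that the log-concave functions $\widetilde G_n$ converge to $G$ at its continuity points.

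The function $-\log G$, with values in $(-\infty,\infty]$, is convex, nondecreasing and not affine. So there are $\theta>0$ and continuity points $x_1<x_2<x_3$ such that $e^{\theta x}G(x)$ is strictly larger at $x_2$ than at $x_1$ and $x_3$. By log-concavity and monotonicity, $e^{\theta x}\widetilde G_n(x)\le Ce^{-c|x|}$ for all $x$ and all large $n$.

For $u$ near $\theta$ we therefore have $u\beta_a<1$ for all $a$, and
$$\int_{\mathbb R}e^{ux}\widetilde G_n(x)\,dx=\frac1{u\,S(r_n)\prod_a(1-u\beta_a)}.$$
The left side converges to a positive limit, and its derivatives in $u$ converge too. Its value and its first two logarithmic derivatives at $\theta$ give
$$S(r_n)\prod_a(1-\theta\beta_a)\asymp1,\qquad\sum_a\frac{\beta_a}{1-\theta\beta_a}=O(1),\qquad\sum_a\frac{\beta_a^2}{(1-\theta\beta_a)^2}=O(1).\tag{7.1}$$

By the third estimate, the numbers $1-\theta\beta_a$ are bounded away from zero, and only boundedly many $\beta_a$ are below $-1$. Pass to a subsequence along which, for some fixed $k\ge0$,
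$$\lambda_i:=-\beta_{n+1-i}\to\infty\quad(1\le i\le k),$$
while $\beta_1,\dots,\beta_{n-k}$ stay bounded. The third, second and first estimates in (7.1) then give, in turn,
$$\sum_{a\le n-k}\beta_a^2=O(1),\qquad\sum_{a\le n-k}\beta_a=O(1),\qquad S(r_n)\,\lambda_1\cdots\lambda_k\asymp1.\tag{7.2}$$
Since $S(r_n)\to0$, we must have $k\ge1$.

Apply Lemma 9 to $Y_n=\sum_{a\le n-k}\beta_aE_a$ along a further subsequence. It gives
$$G(x)=c\,\mathbb E(Z+x_0-x)_+^k$$
for some $c>0$, $x_0\in\mathbb R$ and $Z\in\mathcal Z$. This holds at continuity points of $G$, and hence everywhere by monotonicity. Thus $e^{-G}$ is of the type of $F_{k,\,c^{1/k}Z}$.

**Step 3: such a limit violates (G).** Since $t_n\ge0$, we have $w_n/r_n\le1/\lambda_1\to0$. At $r=r_n$ we have $b_a=\beta_aw_n/r_n$. So (7.2) gives $\prod_{a\le n-k}(1+sb_a)\to1$ uniformly in $s$. The other $k$ factors of $D(s)$ are each at least $1-s$. Hence $\kappa(r_n)\ge cn$.

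By (5.2) and (7.2), it follows that $\lambda_1\cdots\lambda_k\ge cn$. Since $t_1>r_n$, we have $\varepsilon_i\ge\lambda_iw_n$, and so $\delta_k\ge cw_n$. On the other hand,
$$\sigma_k^2\le\sum_{a\le n-k}(t_a-r_n)^2=O(w_n^2).$$
Thus (G) fails.

**Step 4: necessity of (G).** Suppose that (G) fails, and let $k$ be the least index at which it does. Along some subsequence, $\delta_k>0$ and $\sigma_k=O(\delta_k)$. We claim that $\delta_k=o(\varepsilon_k)$ along this subsequence.

For $k=1$ this holds because $\delta_1=\varepsilon_1/n$. For $k\ge2$, suppose that $\varepsilon_k=O(\delta_k)$ along a further subsequence. Then
$$\delta_{k-1}^{k-1}=\delta_k^k/\varepsilon_k\ge c\,\delta_k^{k-1},\qquad\sigma_{k-1}^2\le\sigma_k^2+\varepsilon_k^2=O(\delta_k^2).$$
So (G) fails at $k-1$, contradicting minimality. This proves the claim.

By compactness and Lemma 9, the remaining hypotheses of Theorem 3(b) hold along a further subsequence, with $Z\in\mathcal Z$. Along it, an affine normalization of $\rho^2$ has a nondegenerate limit that is not of Gumbel type. The same holds for $\rho$, since $\delta_k/n=o(\bar t_k)$. By the convergence of types theorem, no centering and scaling of the full sequence has a Gumbel limit.

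**Step 5: all types occur.** The Gumbel law occurs by Theorem 3(a). Fix $k\ge1$ and $Z=\beta_0\mathcal N+\sum_i\beta_i(E_i-1)\in\mathcal Z$.

Form a list of $n-k$ numbers: first $\beta_1,\dots,\beta_{\lfloor\sqrt n\rfloor}$, then alternately $\pm\beta_0/\sqrt n$. Subtract their mean, which is $O(n^{-3/4})$, and call the results $y_1,\dots,y_{n-k}$. Then $\sum y_a=0$ and $\sum y_a^2=O(1)$. By the central limit theorem, $\sum y_aE_a\to Z$ in law.

Let $M$ have the eigenvalues $1+n^{-1/k}y_a$ together with $k$ zeros. Then $\bar t_k=1$ and $\delta_k\sim n^{-1/k}$. Theorem 3(b) gives
$$\mathbb P\big(n^{1+1/k}(\rho^2-1)\le x\big)\to\exp\Big(-\frac{\mathbb E(Z-x)_+^k}{(k+1)!}\Big).$$
Starting from $((k+1)!)^{1/k}Z$ in place of $Z$ produces the type of $F_{k,Z}$. ∎
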